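# Divided differences and explicit flow-up bases for all regular semisimple Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teff constructed a flow-up basis and divided difference operators for the Hessenberg variety obtained by deleting the highest root. We do this for every Hessenberg set in every Lie type, over the integers, with a closed formula for each class. The formula is read off from a ray in the Catalan hyperplane arrangement. The same construction proves an integral, equivariant form of the restriction conjecture of Liao, Precup and Shareshian. It also gives a basis of the equivariant operators between any two of these cohomology rings.

## 1. Introduction

### Setting

Let $\Phi\subset E^*$ be a reduced crystallographic root system with base $\Delta$ and Weyl group $W$. Let $R=\mathbb Z[\Delta]$, with roots in degree one. A *Hessenberg set* is a lower order ideal $\mathfrak h\subseteq\Phi^+$. Its GKM ring is
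$$H_{\mathfrak h}=\{f:W\to R\ \mid\ f(u)-f(us_\beta)\in (u\beta)R\ \text{ for all }u\in W,\ \beta\in\mathfrak h\}.$$
The ring $H_{\mathfrak h}\otimes\mathbb C$ is the torus-equivariant cohomology of the regular semisimple Hessenberg variety $X(\mathfrak h)$. Tymoczko's *dot action* [Ty] is $(y\cdot f)(u)=y(f(y^{-1}u))$.

Put $N(w)=\{\beta\in\Phi^+:-w^{-1}\beta\in\mathfrak h\}$ and $\ell_{\mathfrak h}(w)=|N(w)|$. The graph $\Gamma_{\mathfrak h}$ has an edge $s_\beta w\to w$ for each $\beta\in N(w)$. A *flow-up class at $w$* is a homogeneous $f\in H_{\mathfrak h}$ with $f(w)=\prod_{\beta\in N(w)}\beta$, supported on vertices reachable from $w$ by directed paths.

Call $\alpha\in\Delta$ *rising* at $w$ if $w\to s_\alpha w$ is an edge, *falling* at $w$ if $s_\alpha w\to w$ is an edge, and *cut* at $w$ otherwise.

### Previous results

For $\mathfrak h=\Phi^+$ the flow-up classes are the Schubert classes. In general they exist for geometric reasons but are not unique.

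* Teff [Te] treated $\mathfrak h=\Phi^+\setminus\{\text{highest root}\}$. His main theorem gives flow-up classes and corrected divided difference operators that generate them and satisfy the braid relations. He left general $\mathfrak h$ open.
* In type $A$, Cho, Hong and Lee [CHL1] determined the supports of the Białynicki-Birula classes and described the dot action on them in terms of auxiliary subvarieties. They made the classes explicit for the permutohedral variety and for $H^2$ [CHL1, CHL2].
* Guay-Paquet [GP] used right divided differences in type $A$ to categorify the modular law.
* Boretsky, Hodges, Lesnevich, McAllister and Pappe [BHLMP] constructed explicit triangular bases for dihedral groups in October 2026. They record that explicit formulas for Weyl groups are known only in special cases.
* Liao, Precup and Shareshian [LPS, Conjecture 1.3] conjectured a formula for the restriction of $H^*(X(\mathfrak h);\mathbb C)$ to any parabolic subgroup. They proved it when all components of the subgroup have type $A$.

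### The construction

A theorem of Shi [Sh] says that each Hessenberg set comes from a point $a\in E$ with
$$-1<\beta(a)<0\quad(\beta\in\mathfrak h),\qquad \beta(a)<-1\quad(\beta\in\Phi^+\setminus\mathfrak h).\tag{1}$$
These conditions are open. Fix such an $a$ for which $1$ and the numbers $\alpha(a)$, $\alpha\in\Delta$, are linearly independent over $\mathbb Q$. Then
$$N(w)=\{\beta\in\Phi^+:0<\beta(wa)<1\},\qquad \ell(w)=\#\{\beta\in\Phi^+:\beta(wa)>0\}.$$

For $c\in R$, $y\in W$ and $\beta\in\Phi$, define operators on functions $W\to\operatorname{Frac}R$ by
$$(x_cf)(u)=u(c)f(u),\qquad (r_yf)(u)=f(uy),\qquad (D_\beta f)(u)=\frac{f(u)-f(us_\beta)}{u\beta}.$$
They are $R$-linear and commute with the dot action.

Let $J\subseteq\Delta$. Define $\xi_J\in E$ by $\alpha(\xi_J)=0$ for $\alpha\in J$ and $\alpha(\xi_J)=1$ for $\alpha\in\Delta\setminus J$. The minimal representatives of the cosets $W_Jw$ form the set ${}^JW=\{w:\alpha(wa)<0\text{ for all }\alpha\in J\}$.

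Given $w\in{}^JW$, assign to each $\beta\in\Phi^+\setminus\Phi_J$ two operators, each with a time:
$$x_\beta\ \text{ at time }\ \frac{1-\beta(wa)}{\beta(\xi_J)},\qquad\qquad D_\beta\ \text{ at time }\ \frac{-\beta(wa)}{\beta(\xi_J)}.$$
Let $A_1,\dots,A_n$ be the operators with positive time, in increasing order of time, and put
$$\Theta_{J,w}=r_{w^{-1}}A_1A_2\cdots A_n .$$

A *move* replaces $w$ by $s_\alpha w$, where $\alpha\in\Delta$ and $\alpha(wa)<-1$. Moves increase length. An element is *admissible* if it has no move. By Lemma 3 below, moves lead from any $w\in W$ to a unique admissible element $m$. Put $z=wm^{-1}$ and $J=\{\alpha\in\Delta:\alpha(ma)<0\}$, and define
$$\boxed{P^w=\Theta_{J,m}(\mathbf 1_{zW_J})=z\cdot\Theta_{J,m}(\mathbf 1_{W_J}).}\tag{2}$$
Here $\mathbf 1_S$ is the indicator function of $S$.

Expanding (2) gives a subword formula. Let $\gamma_j$ be the root of the factor $A_j$ of $\Theta_{J,m}$. Put $\eta_j=1$ if $A_j=x_{\gamma_j}$ and $\eta_j=-1$ if $A_j=D_{\gamma_j}$. Then
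$$P^w(v)=\sum_{(u_0,\dots,u_n)}(-1)^{\#\{j\,:\,u_j\ne u_{j-1}\}}\prod_{j=1}^n(u_{j-1}\gamma_j)^{\eta_j}.$$
The sum is over sequences with $u_0=vm^{-1}$, $u_n\in zW_J$ and $u_j\in\{u_{j-1},u_{j-1}s_{\gamma_j}\}$, where the second choice is allowed only if $\eta_j=-1$.

### New results

**Theorem A.** *Let $\Phi$ and $\mathfrak h$ be arbitrary. Let $w\in W$, $\alpha\in\Delta$ and $s=s_\alpha$.*

1. *$P^w$ is a flow-up class at $w$, supported on $\{zv:v\ge m\}$. The classes $P^w$ form an $R$-basis of $H_{\mathfrak h}$.*
2. *If $\alpha$ is cut at $w$, then $s\cdot P^w=P^{sw}$. If $\alpha$ is rising at $w$, then $s\cdot P^w=P^w$.*
3. *If $\alpha$ is falling at $w$, then $(1-s)\cdot(P^w+\tau_{\alpha,w})=\alpha P^{sw}$. The correction $\tau_{\alpha,w}$ is given explicitly by (4) below. It is an $R$-combination of the $P^v$ with $v>w$ and $\ell_{\mathfrak h}(v)\le\ell_{\mathfrak h}(w)$.*
4. *The $R$-linear operators defined by*
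$$\partial_\alpha P^w=\begin{cases}s\cdot P^w& sw<w,\ \alpha\text{ cut at }w,\\ \alpha^{-1}(1-s)\cdot(P^w+\tau_{\alpha,w})&\alpha\text{ falling at }w,\\ 0& sw>w\end{cases}$$
*satisfy $\partial_\alpha P^w=P^{sw}$ whenever $sw<w$. Their product along a reduced word depends only on the element that the word represents.*

Teff's main theorem is the existence of classes and operators as in parts 1 and 4 for the highest root set. For that set $\ell-1\le\ell_{\mathfrak h}\le\ell$, so our correction, like his, involves only Bruhat covers of equal degree. His correction also involves only elements at which $\alpha$ is cut. Section 7 shows that this last feature is impossible for general $\mathfrak h$.

Our construction depends on the choice of $a$. We do not claim that the $P^w$ coincide with Teff's classes or with the Białynicki-Birula classes.

For $w\in{}^JW$, the set $\mathfrak h_w=\Phi_J^+\cap w\mathfrak h=\{\beta\in\Phi_J^+:\beta(wa)>-1\}$ is a Hessenberg set of $\Phi_J$. Let $H_{J,w}$ be its GKM ring of functions $W_J\to R$. We extend these functions by zero to $W$.

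**Theorem B.** *For every $J\subseteq\Delta$, the map*
$$\sum_w\Theta_{J,w}:\ \bigoplus_{w\in{}^JW}H_{J,w}\longrightarrow H_{\mathfrak h}$$
*is a $W_J$-equivariant isomorphism of $R$-modules. It raises degrees by $\ell_{\mathfrak h}(w)$ on the summand indexed by $w$.*

Tensoring over $R$ with $\mathbb C$, with the roots acting as zero, gives
$$\operatorname{Res}^W_{W_J}H^{2k}(X(\mathfrak h);\mathbb C)\cong\bigoplus_{w\in{}^JW}H^{2(k-\ell_{\mathfrak h}(w))}(X(\mathfrak h_w);\mathbb C).$$
This is [LPS, Conjecture 1.3]. The complex characters are also studied in [BHL]; I have not checked whether that work overlaps with this consequence.

Finally, Theorem C in Section 6 gives an explicit basis of all $R$-linear, $W$-equivariant maps $H_{\mathfrak h}\to H_{\mathfrak h'}$.

The idea of attaching operators to straight paths in an arrangement is borrowed from Webster's weighted KLR algebras [We]. Theorem C is an analogue of the basis theorems in [We] and [Sa].

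**Example.** In type $A_3$, write $ij$ for the root $t_i-t_j$. Take $a$ near $(0,0.5,0.7,1.3)$, so that $\mathfrak h=\Phi^+\setminus\{14\}$. The permutation $m=1423$ is admissible, with $ma\approx(0,0.7,1.3,0.5)$ and $J=\{12,23\}$. Hence $\Theta_{J,m}=r_{m^{-1}}\,x_{34}\,D_{14}\,x_{24}\,x_{14}$. This gives $P^m(v)=(t_{v(3)}-t_4)(t_{v(4)}-t_{v(2)})$ if $4\in\{v(1),v(2)\}$, and $P^m(v)=0$ otherwise.

## 2. Wall crossing

We use the following standard facts. See [BB] for background on Bruhat order.

* **(F1)** For a root $\gamma$, the ring $R/\gamma R$ is a domain in which all roots other than $\pm\gamma$ are nonzero. This holds because $\gamma$ is conjugate to a simple root.
* **(F2)** A nonsimple positive root in the span of two simple roots has both coefficients at least $1$.
* **(F3)** The projection $W\to{}^JW$ preserves Bruhat order, and $\ell(uc)=\ell(u)+\ell(c)$ for $u\in W_J$ and $c\in{}^JW$.
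* **(F4)** For simple $s$, the maps $v\mapsto\min(v,vs)$ and $v\mapsto s\circ v:=\min(v,sv)$ preserve Bruhat order. The maps $s\circ{}$ satisfy the braid relations, so any reduced word for $g$ defines $g\circ v$. We have $g\circ v\le gv$, with equality if $\ell(gv)=\ell(v)-\ell(g)$.

For any $p\in E$ put
$$M(p)=\{f:W\to R\ \mid\ f(u)-f(us_\beta)\in(u\beta)R\ \text{ whenever }|\beta(p)|<1\}.$$
Directly from the definition, $M(a)=H_{\mathfrak h}$ and $r_yM(p)=M(yp)$.

**Lemma 1.**

(a) *Suppose the roots of absolute value less than $1$ at $p'$ are those at $p$ together with $\pm\beta$. Then $M(p')\subseteq M(p)$ and $x_\beta M(p)\subseteq M(p')$.*

(b) *If $\beta(p)=0$, then $D_\beta M(p)\subseteq M(p)$.*

Part (b) is due to Guay-Paquet [GP] in type $A$.

*Proof.* (a) The first inclusion is clear. Since $us_\gamma(c)\equiv u(c)\pmod{u\gamma}$, every $x_c$ preserves each of the defining congruences. The new congruence holds because
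$$(x_\beta f)(u)-(x_\beta f)(us_\beta)=(u\beta)\big(f(u)+f(us_\beta)\big).$$

(b) Let $f\in M(p)$ and $g=D_\beta f$. Then $g$ takes values in $R$, and $g(us_\beta)=g(u)$. Let $\gamma\ne\pm\beta$ satisfy $|\gamma(p)|<1$. Since $s_\beta p=p$, the root $\gamma'=s_\beta\gamma$ also satisfies $|\gamma'(p)|<1$. Modulo $u\gamma=us_\beta\gamma'$ we have
$$us_\gamma\beta\equiv u\beta,\qquad f(us_\gamma)\equiv f(u),\qquad f(us_\gamma s_\beta)=f(us_\beta s_{\gamma'})\equiv f(us_\beta).$$
Thus $(u\beta)\big(g(u)-g(us_\gamma)\big)\equiv0$. By (F1), $g(u)\equiv g(us_\gamma)$. ∎

Consider a segment from $p$ to $p'$ that crosses the hyperplanes $\beta=0,\pm1$ one at a time and has no endpoint on them. At each crossing, choose the sign of $\beta$ so that $\beta$ decreases along the segment, and apply:

* $x_\beta$ on entering the strip $|\beta|<1$;
* $D_\beta$ on crossing $\beta=0$;
* the identity on leaving the strip.

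By Lemma 1, the resulting *segment operator* maps $M(p)$ into $M(p')$.

## 3. Rays and the proof of Theorem B

**Proposition 2.** *Let $w\in{}^JW$. Then $\Theta_{J,w}$ is an $R$-linear, $W_J$-equivariant map $H_{J,w}\to H_{\mathfrak h}$ of degree $\ell_{\mathfrak h}(w)$. For $f\in H_{J,w}$ the following hold.*

(a) *If $y\in W_J$ and $f$ is supported on $\{u:u\ge y\}$, then $\Theta_{J,w}f$ is supported on $\{v:v\ge yw\}$.*

(b) *For $u\in W_J$, we have $(\Theta_{J,w}f)(uw)=f(u)\prod_{\beta\in N(w)}u\beta$.*

*Proof.* Let $p(t)=wa+t\xi_J$. Roots in $\Phi_J$ are constant along this ray. A root $\beta\in\Phi^+\setminus\Phi_J$ takes the value $k\in\{0,\pm1\}$ at time $(k-\beta(wa))/\beta(\xi_J)$. By the choice of $a$, these times are distinct and nonzero.

For large $t$, the roots with $|\beta(p(t))|<1$ are exactly those in $\pm\mathfrak h_w$, so $H_{J,w}\subseteq M(p(t))$. The product $A_1\cdots A_n$ is the segment operator from $p(t)$ to $wa$. Hence $\Theta_{J,w}$ maps $H_{J,w}$ into $r_{w^{-1}}M(wa)=H_{\mathfrak h}$. Linearity and equivariance hold factor by factor. The roots contributing an $x_\beta$ but no $D_\beta$ are exactly those in $N(w)$, and every root contributing a $D_\beta$ also contributes an $x_\beta$. This gives the degree.

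Let $D_{\beta_1},\dots,D_{\beta_k}$ be the divided differences among the $A_i$, from left to right. Put $c_0=w$ and $c_j=s_{\beta_j}c_{j-1}$. As $t$ increases, the ray visits the Weyl chambers of $c_0a,\dots,c_ka$, and at each step one positive root changes from negative to positive. Therefore all $c_j$ lie in ${}^JW$, and $c_j=c_{j-1}\sigma_j>c_{j-1}$ for a simple reflection $\sigma_j$.

In the computation of $g_0=A_1\cdots A_nf$, let $g_j$ be the function to which $D_{\beta_j}$ is applied. Under the hypothesis of (a), we claim that
$$g_j(u)\ne0\ \Longrightarrow\ uc_j\ge yc_j\qquad(u\in W).\tag{3}$$

For $j=k$ this follows from (F3) and the subword property, since only multiplications have been applied to $f$. Assume it for $j$. Suppose $g_{j-1}(u)\neq0$, and put $v=uc_{j-1}$. Then $g_j(u)\ne0$ or $g_j(us_{\beta_j})\ne0$, so $v\sigma_j\ge yc_j$ or $v\ge yc_j$. By (F3), $yc_j\sigma_j=yc_{j-1}<yc_j$. In either case (F4) gives $v\ge yc_{j-1}$. This proves (3), and the case $j=0$ is (a).

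For (b), use (3) with $y=e$, and let $u\in W_J$. If $g_j(us_{\beta_j})\ne0$, then $uc_{j-1}\ge c_j$. By (F3) this gives $c_{j-1}\ge c_j$, which is false. So at $u$ each $D_{\beta_j}$ simply divides by $u\beta_j$. This cancels the factor contributed by $x_{\beta_j}$ and leaves the product over $N(w)$. ∎

*Proof of Theorem B.* Order the cosets $W_Jw$ linearly so that the lengths of their minimal representatives weakly increase. By Proposition 2(a) and (F3), $\Theta_{J,w}g$ vanishes on all cosets before $W_Jw$. By Proposition 2(b), its restriction to $W_Jw$ determines $g$. Hence the map is injective.

For surjectivity, let $0\ne f\in H_{\mathfrak h}$. Let $W_Jw$, with $w\in{}^JW$, be the first coset on which $f$ is nonzero. Take $u\in W_J$ and $\beta\in N(w)$. The vertex $us_\beta w$ is joined to $uw$ by an edge with label $\pm u\beta$. It lies in an earlier coset, because $\ell(s_\beta w)<\ell(w)$. So $u\beta$ divides $f(uw)$. By (F1),
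$$g(u)=f(uw)/\pi(u)\in R,\qquad\text{where }\ \pi(u)=\prod_{\beta\in N(w)}u\beta .$$

Let $\gamma\in\mathfrak h_w$. Modulo $u\gamma$ we have $f(uw)\equiv f(us_\gamma w)$ and $\pi(u)\equiv\pi(us_\gamma)$. Also $\pi(u)\not\equiv0$, since $N(w)\cap\Phi_J=\emptyset$. By (F1), $g(u)\equiv g(us_\gamma)$, so $g\in H_{J,w}$.

Now $f-\Theta_{J,w}g$ vanishes on $W_Jw$ and on all earlier cosets. Repeating this step proves surjectivity. ∎

The same elimination with $J=\emptyset$ proves the usual triangularity criterion:

**(T)** Suppose each $f_w\in H_{\mathfrak h}$ is supported on $\{v\ge w\}$ and satisfies $f_w(w)=\prod_{\beta\in N(w)}\beta$. Then the $f_w$ form a basis. A class supported on $\{v>w\}$ is a combination of the $f_v$ with $v>w$.

## 4. Admissible elements

Admissible elements occur in [CHL2, HP] and are closely related to the subsets of Weyl type of [ST]. We prove what we need directly.

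**Lemma 3.**

(a) *All maximal sequences of moves from $w$ end at the same element $m$. With $z=wm^{-1}$, we have $\ell(w)=\ell(m)-\ell(z)$ and $N(w)=zN(m)$.*

(b) *If $\alpha$ is rising at $w$, then $z^{-1}\alpha$ is a simple root and is rising at $m$.*

*Proof.* We use descending induction on $\ell(w)$. Both statements are trivial if $w$ is admissible.

For distinct simple roots $\alpha,\alpha'$, let $d$ be the order of $s_\alpha s_{\alpha'}$. Apply $s_{\alpha'},s_\alpha,s_{\alpha'},\dots$ successively to $w$, for $d$ steps. The $j$-th step is a move exactly when $\rho_j(wa)<-1$. Here $\rho_1=\alpha',\rho_2,\dots,\rho_d=\alpha$ are the positive roots in the span of $\alpha,\alpha'$, in angular order.

(a) Suppose both $\alpha$ and $\alpha'$ give moves at $w$. By (F2), $\rho_j(wa)<-1$ for all $j$. So both alternating sequences of length $d$ consist of moves, and they end at the same element. By induction, $s_\alpha w$ and $s_{\alpha'}w$ lead to the same $m$.

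Each move raises length by one, which gives the length formula. If $\alpha$ is cut at $w$, then $N(s_\alpha w)=s_\alpha N(w)$, because $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$ and $\alpha$ lies in neither $N(w)$ nor $N(s_\alpha w)$. Hence $N(w)=zN(m)$.

(b) Let $\alpha'$ give a move at $w$. Since $\alpha(wa)<0$, (F2) gives $\rho_j(wa)<-1$ for $j<d$. So the first $d-1$ steps are moves. Say they lead to $yw$. Then $y\alpha$ is the simple root of the $d$-th step. It is rising at $yw$, since $(y\alpha)(ywa)=\alpha(wa)$. Apply the induction hypothesis to $yw$. ∎

Proposition 2 controls supports only in Bruhat order. The next lemma supplies directed paths in $\Gamma_{\mathfrak h}$. In type $A$, part (b) follows from the geometry in [CHL1, HP].

**Lemma 4.** *Let $m$ be admissible.*

(a) *If $\alpha\in\Delta$ and $s_\alpha g>g$, then $\alpha((g\circ m)a)>-1$.*

(b) *If $\ell(zm)=\ell(m)-\ell(z)$ and $v\ge m$, then $\Gamma_{\mathfrak h}$ contains a directed path from $zm$ to $zv$.*

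*Proof.* (a) We use induction on $\ell(g)$. The case $g=e$ is admissibility. Otherwise put $s=s_\alpha$ and choose a simple reflection $t$ with $tg<g$. Let $W'=\langle s,t\rangle$, of order $2d$. Write
$$g=yg',\qquad g'\circ m=xc,$$
where $x,y\in W'$ and $g',c$ are minimal in their cosets $W'g'$, $W'c$. Then $g\circ m=(y\circ x)c$ and $ty<y<sy$. By induction applied to $g'$, both $\alpha$ and $\alpha_t$ exceed $-1$ at $xca$.

If $s$ is a left descent of $y\circ x$, then $\alpha((g\circ m)a)>0$ and we are done. So assume it is not. Since $ty<y$, the reflection $t$ is not a left descent of $y\circ x$ either. Hence $y\circ x=e$ and $\ell(x)\le\ell(y)\le d-1$. We must show that $\alpha(ca)>-1$.

If $x=e$, this is already known. Otherwise choose $\sigma\in\{s,t\}$ with $\sigma x>x$. Then $\beta=x^{-1}\alpha_\sigma$ is a positive root of $W'$ with $\beta(ca)>-1$. Both $\alpha$ and $\alpha_t$ are negative at $ca$. So if $\beta\ne\alpha_t$, then (F2) gives $\alpha(ca)\ge\beta(ca)>-1$.

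It remains to exclude $\beta=\alpha_t$. In that case $\sigma x=xt>x$, so the reduced word of $x$ ends in $s$. The element $\sigma x$ then has both right descents, so $\ell(x)=d-1$. Now $y\circ x=e$ forces $y=x^{-1}$. This begins with $s$, contradicting $sy>y$.

(b) Define $\varphi(y)=y\,(y^{-1}\circ m)$ for $y\in W$. By (F4), $\varphi(z^{-1})=m$. Also $v^{-1}\circ m\le v^{-1}\circ v=e$, so $\varphi(v)=v$.

Let $y\in W$, $\alpha\in\Delta$ and $\gamma=y\alpha$. We claim that either $\varphi(ys_\alpha)=\varphi(y)$, or
$$\varphi(ys_\alpha)=s_\gamma\varphi(y)\quad\text{and}\quad\varphi(y)^{-1}\gamma\in\mathfrak h .$$
The claim is symmetric in $y$ and $ys_\alpha$, so assume $ys_\alpha>y$. With $x=y^{-1}\circ m$ we have $\varphi(ys_\alpha)=ys_\alpha(s_\alpha\circ x)$. If $s_\alpha x<x$, this equals $\varphi(y)$. Otherwise it equals $s_\gamma\varphi(y)$, and $\varphi(y)^{-1}\gamma=x^{-1}\alpha$ is a positive root. By (a) its value at $a$ exceeds $-1$, so it lies in $\mathfrak h$. This proves the claim.

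Take a reduced word $zv=\sigma_1\cdots\sigma_k$ and put $u_j=z\,\varphi(z^{-1}\sigma_1\cdots\sigma_j)$. Then $u_0=zm$ and $u_k=zv$. Put $\delta_j=\sigma_1\cdots\sigma_{j-1}\alpha_{\sigma_j}\in\Phi^+$. By the claim, either $u_j=u_{j-1}$, or $u_j=s_{\delta_j}u_{j-1}$ with $u_{j-1}^{-1}\delta_j\in\mathfrak h$. In the second case $\delta_j\in N(u_j)$, so $u_{j-1}\to u_j$ is an edge. ∎

## 5. Proof of Theorem A

**Part 1.** Apply Proposition 2 to $\mathbf 1_{W_J}\in H_{J,m}$, and then act by $z$. This shows that $P^w\in H_{\mathfrak h}$ is homogeneous and supported on $\{zv:v\ge m\}$, with $P^w(w)=\prod_{\beta\in N(m)}z\beta$. By Lemma 3(a), this product is $\prod_{\beta\in N(w)}\beta$. By Lemma 4(b), every point of the support is reachable from $w$. So $P^w$ is a flow-up class. Directed paths increase in Bruhat order, so (T) shows that these classes form a basis.

**Part 2.** If $\alpha$ is cut at $w$, then $w$ and $sw$ differ by a move. They have the same $m$, and (2) gives $P^{sw}=s\cdot P^w$.

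If $\alpha$ is rising at $w$, then $z^{-1}sz\in W_J$ by Lemma 3(b). So $s$ fixes $\mathbf 1_{zW_J}$, and hence fixes $P^w$.

**Part 3.** Here $\alpha$ is rising at $sw$. Let $m,z,J$ now be the data attached to $sw$. By Lemma 3(b), $\alpha'=z^{-1}\alpha$ lies in $J$. Let $s'$ be its reflection and $\omega$ its fundamental weight. Put $q(u)=\omega-u\omega$ for $u\in W_J$. Then $q\in H_{J,m}$, it is supported on $\{u\ge s'\}$, and
$$q(s')=\alpha',\qquad q-s'\cdot q=\alpha'\,\mathbf 1_{W_J}.$$
Define
$$Q=z\cdot\Theta_{J,m}(q),\qquad \tau_{\alpha,w}=Q-P^w.\tag{4}$$
Since $sz=zs'$, linearity and equivariance give
$$(1-s)\cdot Q=z\cdot\Theta_{J,m}(\alpha'\mathbf 1_{W_J})=\alpha P^{sw}.$$

It remains to locate the correction. We have $zs'm=w$ and $\ell(w)=\ell(s'm)-\ell(z)$. By Proposition 2(a), $Q$ is supported on elements $zv$ with $v\ge s'm$. For these, (F4) gives
$$zv\ge z\circ v\ge z\circ(s'm)=w.$$
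By Proposition 2(b) and Lemma 3(a),
$$Q(w)=z\Big(\alpha'\prod_{\beta\in N(m)}s'\beta\Big)=\alpha\prod_{\beta\in N(sw)}s\beta=\prod_{\beta\in N(w)}\beta .$$
So $\tau_{\alpha,w}$ is homogeneous of degree $\ell_{\mathfrak h}(w)$ and is supported on $\{v>w\}$. By (T) and homogeneity, it has the stated expansion.

**Part 4.** The formula $\partial_\alpha P^w=P^{sw}$ for $sw<w$ follows from parts 2 and 3. The braid relations are then formal. The product along a reduced word for $y$ sends $P^w$ to $P^{yw}$ if $\ell(yw)=\ell(w)-\ell(y)$, and to $0$ otherwise. ∎

## 6. All equivariant operators

Let $\mathfrak h,\mathfrak h'$ be Hessenberg sets, with points $a,a'$ as in (1). Choose $a'$ generically, so that each segment from $a$ to $wa'$ crosses the hyperplanes one at a time. Let $O_w:H_{\mathfrak h}\to H_{\mathfrak h'}$ be its segment operator followed by $r_{w^{-1}}$.

**Theorem C.** *Every $R$-linear, $W$-equivariant map $H_{\mathfrak h}\to H_{\mathfrak h'}$ is uniquely of the form $\sum_{w\in W}x_{c_w}O_w$ with $c_w\in R$.*

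For $\mathfrak h=\mathfrak h'=\Phi^+$, this is, up to signs, the divided difference basis of the nil-Hecke ring.

*Proof.* Write $\mathbf 1_y$ for $\mathbf 1_{\{y\}}$. The ring $H_{\mathfrak h}$ contains $\big(\prod_{\beta>0}\beta\big)\mathbf 1_y$ for every $y$. So an $R$-linear map $\psi$ satisfies $(\psi f)(e)=\sum_yb_yf(y)$ for unique $b_y\in\big(\prod_{\beta>0}\beta\big)^{-1}R$. If $\psi$ is equivariant, then
$$(\psi f)(u)=\sum_y u(b_y)f(uy).$$

First we compute the leading coefficient of $O_w$. Put $y=w^{-1}$. The Weyl chambers met by the segment form a minimal gallery, which determines a reduced word for $y$. Expanding each $D_\beta=x_\beta^{-1}(1-r_{s_\beta})$ writes $O_w$ as a combination of operators $r_{y'}$, where $y'$ runs over products of subwords of this word. The full word arises only by choosing the term $1$ in every factor.

Thus $O_w$ has $b_{y'}=0$ unless $y'\le y$. Its coefficient $b_y$ is $\pm\prod_{\gamma>0}\gamma^{\nu_\gamma}$, where $\nu_\gamma$ is the number of entries into $|\gamma|<1$ minus the number of crossings of $\gamma=0$ along the segment from $ya$ to $a'$. Explicitly,
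$$\nu_\gamma=\begin{cases}-1&|\gamma(ya)|<1\text{ and }s_\gamma y<y,\\ \ \ 1&|\gamma(ya)|>1,\ s_\gamma y>y\text{ and }\gamma\in\mathfrak h',\\ \ \ 0&\text{otherwise.}\end{cases}$$
This triangularity proves uniqueness.

Now let $\psi\ne0$ be arbitrary, and let $y$ have maximal length subject to $b_y\neq0$. We show that $b_y$ has valuation at least $\nu_\gamma$ at each positive root $\gamma$. Let $\pi$ be the product of the other positive roots.

* Suppose $|\gamma(ya)|<1$ and $s_\gamma y<y$. The valuation is at least $-1$, as noted at the start.
* Suppose $|\gamma(ya)|<1$ and $s_\gamma y>y$. Then $f=\pi(\mathbf 1_y+\mathbf 1_{s_\gamma y})$ lies in $H_{\mathfrak h}$, and $b_{s_\gamma y}=0$. So $\pi b_y=(\psi f)(e)\in R$.
* Suppose $|\gamma(ya)|>1$. Then $f=\pi\mathbf 1_y$ lies in $H_{\mathfrak h}$, so $\pi b_y\in R$. If also $s_\gamma y>y$ and $\gamma\in\mathfrak h'$, then $(\psi f)(s_\gamma)=\pi\, s_\gamma(b_{s_\gamma y})=0$. The congruence between $e$ and $s_\gamma$ then shows that $\gamma$ divides $\pi b_y$.

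So for some $c\in R$, subtracting $x_cO_{y^{-1}}$ removes the coefficient $b_y$ and otherwise changes only coefficients of shorter elements. Repeating this step proves existence. ∎

**Remark (noncrystallographic groups).** Theorems A–C hold with the same proofs for any finite real reflection group and any set $\mathfrak h$ of the form (1). Take roots of unit length and $R=\mathbb R[\Delta]$, and choose $a$ off the finitely many hyperplanes on which two crossing times coincide. Fact (F2) holds because the relevant coefficients are $\sin(k\pi/d)/\sin(\pi/d)\ge1$ with $1\le k<d$. This covers the dihedral Hessenberg sets of [BHLMP], and gives free modules with explicit bases in types $H_3$ and $H_4$.

## 7. The correction cannot keep Teff's form

**Proposition 5.** *Let $W=S_6$ and $\mathfrak h=\Delta$. Let $\{P^w\}$ be any family of flow-up classes such that $s_\alpha\cdot P^w=P^{s_\alpha w}$ whenever $\alpha$ is cut at $w$. Let $F$ be the $R$-span of the $P^v$ for which $\alpha_3=t_3-t_4$ is cut at $v$. Then*
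$$(1-s_3)\cdot P^{214365}\equiv\alpha_3\,(P^{213465}-P^{263415})\pmod F .$$
*Consequently no $\tau\in F$ satisfies $(1-s_3)\cdot(P^{214365}+\tau)=\alpha_3P^{213465}$.*

*Proof.* For an ordered set partition of $\{1,\dots,6\}$, define $[B_1|\cdots|B_k]\in H_\Delta$ as follows. If the word $u$ lists the blocks in order, the value at $u$ is $\prod_j(t_{u(j+1)}-t_{u(j)})$, where $j$ runs over the positions of the bars. Otherwise the value is $0$.

We first show that $P^w$ is the class of the partition of $w$ into maximal increasing runs. The runs of an admissible $m$ are intervals, listed in decreasing order. So the elements $u\ge m$ are exactly the words listing these blocks in order. The congruences across the bars, together with the degree, force $P^m(u)$ to be a scalar multiple of the product above. The congruences within blocks make all the scalars equal, hence equal to $1$. A move exchanges nonadjacent letters $i,i+1$ and preserves descent positions, so the statement follows for all $w$.

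For $i,j$ in a block $B$, telescoping gives
$$\sum_{\substack{S\subset B\\ i\in S,\ j\notin S}}[\cdots|S|B\setminus S|\cdots]-\sum_{\substack{S\subset B\\ j\in S,\ i\notin S}}[\cdots|S|B\setminus S|\cdots]=(t_j-t_i)[\cdots|B|\cdots].$$
In particular,
$$(1-s_3)\cdot\big([2|14|36|5]+[2|4|136|5]+[2|146|3|5]+[2|46|13|5]\big)=\alpha_3P^{213465}.\tag{5}$$
Suppressing unchanged blocks, we also have
$$[i|j]=[j|i]+(t_j-t_i)[ij],\tag{6}$$
$$[2|46]=[4|26]+[46|2]-[26|4]+(t_4-t_2)[246],$$
$$[13|5]=[15|3]+[5|13]-[3|15]+(t_5-t_3)[135].$$

The module $F$ is $s_3$-stable, and is spanned by the $P^v$ in which the letters $3$ and $4$ are not adjacent. The first class in (5) is $P^{214365}$. The second and third lie in $F$, by one application of (6).

Expand the fourth class into sixteen terms using the last two identities. Three terms are not partitions into maximal runs, namely $[46|2|5|13]$, $[46|2|3|15]$ and $[26|4|5|13]$. Each lies in $F$, by (6) applied at the middle bar. Of the other thirteen, only $[26|4|3|15]$ has $3$ and $4$ adjacent, and its coefficient is $1$. By (6),
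$$(1-s_3)\cdot[26|4|3|15]=\alpha_3P^{263415}.$$
Substituting in (5) gives the congruence. The last assertion follows because $\alpha_3P^{263415}\notin F$. ∎

## References

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[BHL] P. Brosnan, J. Hong, D. Lee, *Hessenberg character*, arXiv:2611.06852.

[BHLMP] J. Boretsky, R. Hodges, N. Lesnevich, T. McAllister, J. Pappe, *Dot actions and Hessenberg spaces for dihedral groups*, arXiv:2610.16001.

[CHL1] S. Cho, J. Hong, E. Lee, *Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties*, arXiv:2008.12500.

[CHL2] S. Cho, J. Hong, E. Lee, *Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety*, arXiv:2107.00863.

[GP] M. Guay-Paquet, *Divided difference operators for Hessenberg representations*, arXiv:2507.05614.

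[HP] M. Harada, M. Precup, *Torus fixed point sets of Hessenberg Schubert varieties in regular semisimple Hessenberg varieties*, arXiv:2112.13250.

[LPS] H.-C. Liao, M. Precup, J. Shareshian, *Restrictions of the dot action representation*, arXiv:2610.04110.

[Sa] J. Sauter, *Generalized quiver Hecke algebras*, preprint, 2013.

[Sh] J.-Y. Shi, *The number of ⊕-sign types*, Quart. J. Math. Oxford 48 (1997), 93–105.

[ST] E. Sommers, J. Tymoczko, *Exponents for B-stable ideals*, Trans. Amer. Math. Soc. 358 (2006), 3493–3509.

[Te] N. Teff, *Divided difference operator for the highest root Hessenberg variety*, arXiv:1304.7840.

[Ty] J. Tymoczko, *Permutation actions on equivariant cohomology of flag varieties*, Contemp. Math. 460 (2008), 365–384.

[We] B. Webster, *Weighted Khovanov–Lauda–Rouquier algebras*, arXiv:1209.2463.
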